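\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Psi-Epistemic Theories: The Ontic Spaces That Permit Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\psi$-epistemic theory represents quantum states by overlapping probability distributions over ``ontic states.'' It is maximally nontrivial if every two non-orthogonal states overlap. Aaronson, Bouland, Chua and Lowther proved that in dimension $d\geq3$ this conflicts with unitary symmetry on two ontic spaces, $\mathbb{CP}^{d-1}$ and $U(d)$, and asked what happens on others. In this paper we determine \emph{all} the standard Borel $U(d)$-spaces that carry a unitarily covariant, maximally nontrivial theory. For $d\geq4$ they are the spaces with infinitely many orbits whose stabilizers fix two distinct quantum states. For $d=3$ one further family of orbits counts, coming from the finite rotation groups. Thus pairs of state vectors suffice, and so do density matrices, while no finite union of orbits does. We also show that the earlier theorem for $U(d)$ is sharp: for every $\delta>0$, some covariant theory on $U(d)$ gives overlap to all pairs with inner product at least $\delta$. Finally, under the weaker symmetry condition of Aaronson et al., $\mathbb{CP}^{d-1}\times X$ carries a maximally nontrivial theory if and only if $X$ is infinite.
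\end{abstract}

\section{Introduction}

One way to explain why non-orthogonal quantum states cannot be told apart is to suppose that they sometimes describe the same physical situation. Theories of this kind are called $\psi$-epistemic \cite{hs,review}. Kochen and Specker \cite{ks} gave one for a qubit. Pusey, Barrett and Rudolph \cite{pbr} excluded them under an assumption about independent preparations, but without that assumption they exist in every finite dimension \cite{lewis,abcl}. Later work showed that the overlaps must be very small for suitable families of states \cite{bclm,leifer,branciard}, most recently even for states that are close together in high dimension \cite{saha}. Here we study a different constraint, namely that unitary evolution should act on the underlying states.

Write $\PP=\mathbb{CP}^{d-1}$ for the set of pure states, which we represent by unit vectors. Throughout, $d\geq3$. An \emph{ontological theory} consists of:
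\begin{enumerate}
\item a standard Borel space $\Lambda$ of \emph{ontic states};
\item a probability measure $\mu_\psi$ on $\Lambda$ for each $\psi\in\PP$;
\item for each orthonormal basis $M=\{\phi_1,\dots,\phi_d\}$, Borel \emph{response functions} $\xi_{k,M}\geq0$ on $\Lambda$ with $\sum_k\xi_{k,M}=1$.
\end{enumerate}
These must obey the Born rule,
\[
\int_\Lambda\xi_{k,M}\,d\mu_\psi=|\bk{\phi_k}{\psi}|^2=:p_k(\psi).
\]
Two states \emph{overlap} if their measures are not mutually singular. The theory is \emph{maximally nontrivial} if all non-orthogonal pairs overlap.

Suppose that $U(d)$ acts on $\Lambda$ in a Borel way. Following Aaronson, Bouland, Chua and Lowther (ABCL) \cite{abcl}, we call the theory \emph{strongly symmetric} if $\mu_{U\psi}=U_*\mu_\psi$ for all $U$ and $\psi$. We call it \emph{symmetric} if this holds whenever $U$ fixes the state $\psi$ (always meaning up to phase). ABCL built a maximally nontrivial theory with no symmetry. They then proved that a maximally nontrivial theory cannot be symmetric on $\PP$, and cannot be strongly symmetric on $U(d)$ with left multiplication. They left other ontic spaces as an open problem.

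To our knowledge that problem has stayed open. Gheorghiu and Heunen \cite{gh} recast the no-go theorem in categorical terms. Saha, Ray, Manna and Leifer \cite{saha} exclude all overlap when the theory must represent channels into systems of unbounded dimension, an assumption we do not make. It is easy to get strong symmetry on \emph{some} large space, by running ABCL's theory in a random frame and recording the frame in the ontic state. The real question is what the ontic state must contain.

The answer depends only on the orbits. By a \emph{plane} we mean a two-dimensional subspace of $\mathbb{C}^d$. Call a closed subgroup $H\leq U(d)$ \emph{wide} if it preserves a plane $E$, and the group $\Gamma\leq SO(3)$ that it induces on the Bloch sphere of $E$ satisfies one of the following:
\begin{enumerate}
\item[(W1)] $\Gamma$ consists of rotations about a single axis;
\item[(W2)] $d=3$ and $\Gamma$ is finite.
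\end{enumerate}
Condition (W1) holds for some plane exactly when $H$ fixes two distinct states. An orbit is \emph{wide} if its stabilizers are. We use without comment that stabilizers are closed, and that an orbit with stabilizer $H$ is a Borel set isomorphic to $U(d)/H$ \cite{kechris}.

In this paper we prove that \emph{$\Lambda$ carries a strongly symmetric, maximally nontrivial theory if and only if it has infinitely many wide orbits} (Theorems \ref{exist} and \ref{nogo}). If there is no wide orbit, then overlap fails for all inner products up to $1/50$, in every dimension. On the other hand, the single orbit $U(d)$ already allows overlap for all inner products above any fixed $\delta>0$ (Theorem \ref{single}). We end by extending ABCL's theorem on merely symmetric theories from $\PP$ to any finite number of copies of $\PP$, and showing that it fails for infinitely many (Theorem \ref{weak}).

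\section{Strongly Symmetric, Maximally Nontrivial Theories}

We use the metric $\dist(x,y)=\arccos|\bk{x}{y}|$ on $\PP$. Measure on $\PP$, or on any other homogeneous space, means the invariant probability measure. A set of states \emph{realizes} $t$ if it contains $x,y$ with $|\bk{x}{y}|=t$. It is \emph{antidistinguishable} if there is an orthonormal basis of $\mathbb{C}^d$ each of whose vectors is orthogonal to some state in the set.

As in \cite{lewis,abcl}, most of our probability will sit on ontic states that determine $\psi$. These can correct the errors made by the others.

\begin{lem}\label{mix}
Let $\Lambda_0,\Lambda_1,\dots$ be disjoint Borel subsets of $\Lambda$. Let $\tau:\Lambda_0\to\PP$ be Borel, and let $\mu^0_\psi$ be a probability measure on $\tau^{-1}(\psi)$. For $n\geq1$, let $\mu^n_\psi$ be measures on $\Lambda_n$ of mass at most $1$, Borel in $\psi$. Suppose response functions are given on $\Lambda_n$ with
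\begin{equation}\label{dom}
\int\xi_{k,M}\,d\mu^n_\psi\leq p_k(\psi)/\gamma_n^2\qquad\text{for all }k,M,\psi,
\end{equation}
where $0<\gamma_n\leq1$. Put $w_n=2^{-n-1}\gamma_n^2$ and $W(\psi)=\sum_{n\geq1}w_n\mu^n_\psi(\Lambda_n)$. Then the response functions extend to $\Lambda$ so that
\[
\mu_\psi=(1-W(\psi))\mu^0_\psi+\sum_{n\geq1}w_n\mu^n_\psi
\]
obeys the Born rule.
\end{lem}

\begin{proof}
Let $q_k(\psi)=\sum_{n\geq1}w_n\int\xi_{k,M}\,d\mu^n_\psi$. Then $q_k\leq p_k/2$ and $\sum_kq_k=W\leq1/2$. On $\tau^{-1}(\psi)$ set $\xi_{k,M}=(p_k(\psi)-q_k(\psi))/(1-W(\psi))$. Outside $\bigcup_n\Lambda_n$ set $\xi_{k,M}=1/d$.
\end{proof}

\begin{lem}\label{margin}
Let $C\subseteq\PP$ be compact, nonempty and not antidistinguishable. Then there is a $\gamma>0$ such that every basis has a vector $\phi_k$ with $|\bk{\phi_k}{x}|\geq\gamma$ for all $x$ in the open $\gamma$-neighborhood of $C$.
\end{lem}

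\begin{proof}
The function $M\mapsto\max_k\min_{x\in C}|\bk{\phi_k}{x}|$ is positive and continuous on the compact set of bases. Take $\gamma$ to be half its minimum.
\end{proof}

Given a plane $E$ and a group $\Gamma$ of rotations of its Bloch sphere, define a \emph{core} to be a compact $\Gamma$-invariant set of states in $E$ that is not antidistinguishable. Recall that a finite subgroup of $SO(3)$ is cyclic, dihedral, tetrahedral, octahedral or icosahedral.

\begin{lem}\label{core}
\begin{enumerate}
\item[(a)] Suppose $\Gamma$ consists of rotations about one axis, or $d=3$ and $\Gamma$ is dihedral. Then for every $\delta\in(0,1)$, some core realizes all of $[\delta,1]$.
\item[(b)] Suppose $d=3$ and $\Gamma$ is tetrahedral, octahedral or icosahedral. Then every $t\in(0,1)$ is realized by some core.
\end{enumerate}
\end{lem}

\begin{proof}
We identify states in $E$ with Bloch vectors. Project a basis onto $E$. If the projections have squared norms $s_k$ and Bloch vectors $v_k$, then $\sum_ks_kv_k=0$. When $s_k>0$, the only state in $E$ orthogonal to $\phi_k$ is $-v_k$. So an antidistinguishable subset of $E$ has at most $d$ points whose convex hull contains the origin. (Compare the qubit criterion of Heinosaari and Kerppo \cite{hk}.)

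(a) Take the principal axis of $\Gamma$ to be vertical. In the first case, the circle at height $\delta$ is a core and realizes $[\delta,1]$.

Now let $\Gamma$ be dihedral of order $2m$, with a half-turn axis at longitude $0$. The set
\[
N=\left(\left[\tfrac1{20},\tfrac8{20}\right]\cup\left\{\tfrac{11}{20}\right\}\right)+\mathbb{Z}
\]
satisfies $N\cap(-N)=\emptyset$ and $N-N=\mathbb{R}$. Let $C$ consist of the points at height $\delta$ with longitudes $\pi/2+2\pi N/m$, and the points at height $-\delta$ with longitudes $-\pi/2-2\pi N/m$. This set is $\Gamma$-invariant. It realizes $[\delta,1]$ because $N-N=\mathbb{R}$, and it has no antipodal pair because $N\cap(-N)=\emptyset$.

Suppose the origin were a convex combination of three points of $C$. Each circle would carry weight $1/2$, and one circle would contribute a single point. The antipode of that point lies on the other circle and is a convex combination of the remaining points. It therefore equals one of them, a contradiction.

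(b) Choose $x,y$ uniformly among pairs of Bloch vectors at angle $2\arccos t$, and let $C=\Gamma x\cup\Gamma y$. We show that almost surely every three of these $2|\Gamma|$ vectors are linearly independent. The pairs form a connected real-analytic manifold, so it is enough to see that no determinant vanishes identically. Up to symmetry there are two types.

The first is $\det(x,gx,hy)$ with $g\neq1$. For generic $x$, the vectors $x,gx$ are independent and $x\cdot hx\neq0$. The vector $hy$ ranges over a circle about $hx$. The only two-dimensional subspace of $\mathbb{R}^3$ that could contain this circle is $(hx)^\perp$, which does not contain $x$.

The second is $\det(x,gx,hx)$ with $1,g,h$ distinct. Let $n$ be the axis of $g$. For $x=n+\varepsilon v$ with $v\perp n$, the determinant is $\varepsilon\det(n,(g-1)v,hn)+O(\varepsilon^2)$. This is nonzero for suitable $v$ and small $\varepsilon$ unless $hn=\pm n$. The same holds with $g,h$ exchanged. In the remaining cases $g,h$ share an axis or are half-turns about perpendicular axes. With a shared axis, the three points lie on a circle that is generically not a great circle, so they are independent. With perpendicular half-turns, the determinant is $\pm4x_1x_2x_3$ in suitable coordinates.
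\end{proof}

\begin{thm}\label{exist}
If $\Lambda$ has infinitely many wide orbits, then it carries a strongly symmetric, maximally nontrivial theory.
\end{thm}

\begin{proof}
Set aside one wide orbit $\Lambda_0=U(d)\lambda_0$. The stabilizer of $\lambda_0$ fixes some state $e$ (in case (W2), take $e=E^\perp$). Put $\tau(U\lambda_0)=Ue$, and let $\mu^0_\psi$ be the law of $U\lambda_0$ for $U$ uniform among unitaries taking the state $e$ to $\psi$.

We next choose further distinct orbits $\Lambda_n=U(d)\lambda_n$, each with a core for the stabilizer of $\lambda_n$. Let $S_n$ be the $\gamma_n$-neighborhood of the $n$th core given by Lemma \ref{margin}. It is invariant under that stabilizer. We want every $t\in(0,1)$ to be realized by some $S_n$.

If infinitely many orbits fall under Lemma \ref{core}(a), use $\delta=1/(n+1)$ on the $n$th. Otherwise infinitely many share the same $E$ and $\Gamma$ from Lemma \ref{core}(b), after a choice of base points. Each $t$ is realized by a core for this $\Gamma$, and the neighborhood of that core realizes an open interval around $t$. Countably many of these intervals cover $(0,1)$, and we assign one to each orbit.

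Let $\mu^n_\psi$ be the law of $U\lambda_n$, where $U$ is Haar random conditioned on $\psi\in US_n$. At $U\lambda_n$, respond with a uniformly chosen $k$ among those satisfying $|\bk{\phi_k}{x}|\geq\gamma_n$ for all $x\in US_n$. This is well defined, since $US_n$ depends only on $U\lambda_n$. Under $\mu^n_\psi$, outcome $k$ can occur only if $p_k(\psi)\geq\gamma_n^2$, so (\ref{dom}) holds. Lemma \ref{mix} gives a theory. It is strongly symmetric because $W$ is constant and $\mu^n_{U\psi}=U_*\mu^n_\psi$ for every $n\geq0$.

If $S_n$ realizes $|\bk{\psi}{\phi}|$, then $\{U:\psi,\phi\in US_n\}$ is open and nonempty. Hence $\mu^n_\psi$ and $\mu^n_\phi$ are not mutually singular, and $\psi,\phi$ overlap.
\end{proof}

\subsection{What a Single Orbit Can Do}

Let $\FF$ be the manifold of ordered pairs $(a,b)$ of orthogonal states. It is a single wide orbit, of dimension $4d-6$. There is now no spare orbit on which to correct errors, so we solve for the response functions instead.

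\begin{thm}\label{single}
For every $\delta>0$, there are strongly symmetric theories on $\FF$ and on $U(d)$ in which all states with $|\bk{\psi}{\phi}|\geq\delta$ overlap.
\end{thm}

\begin{proof}
It suffices to treat $\FF$. To pass to $U(d)$, replace $(a,b)$ by a uniformly random unitary whose first two columns represent $a$ and $b$.

Fix $\rho\in(0,\pi/4)$ with $\cos2\rho\leq\delta$, and put $\kappa=(\cos2\rho)/d$. We will choose $\gamma\leq\kappa/2$ and $\varepsilon$ small. Let $S_{a,b}$ be the open $\gamma$-neighborhood of the circle $\{a\cos\rho+e^{is}b\sin\rho: s\in\mathbb{R}\}$. Let $\alpha_\psi$ be the uniform measure on pairs with $a=\psi$, and $\beta_\psi$ the uniform measure on pairs with $\psi\in S_{a,b}$. Set
\[
\mu_\psi=(1-\varepsilon)\alpha_\psi+\varepsilon\beta_\psi.
\]
This family is strongly symmetric. It has the required overlaps because the circle realizes $[\cos2\rho,1]$.

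Fix a basis $M$, and write $A_k=|\bk{\phi_k}{a}|\cos\rho$ and $B_k=|\bk{\phi_k}{b}|\sin\rho$. Call $k$ \emph{permitted} at $(a,b)$ if $|A_k-B_k|\geq2\gamma$. We need three facts.
\begin{enumerate}
\item[(i)] If $k$ is permitted and $\psi\in S_{a,b}$, then $p_k(\psi)\geq\gamma^2$. This is the triangle inequality.
\item[(ii)] The first index $k^*$ maximizing $A_k^2-B_k^2$ is permitted, and $p_{k^*}(a)\geq\kappa$. Indeed, $\sum_k(A_k^2-B_k^2)=d\kappa$ and $A_k+B_k\leq1$.
\item[(iii)] For fixed $a,k$ and uniform $b$, the probability that $k$ is not permitted is at most $\eta=12d\gamma/\sin\rho$. If $p_k(a)\geq1/2$, then $A_k-B_k\geq(\cos\rho-\sin\rho)/\sqrt2\geq\kappa$, so the probability is zero. Otherwise $|\bk{\phi_k}{b}|/\sqrt{1-p_k(a)}$ must fall in an interval of length at most $6\gamma/\sin\rho$, and its density is $2(d-2)z(1-z^2)^{d-3}\leq2d$.
\end{enumerate}

Consider the Banach space of Borel maps $y:\PP\to\mathbb{R}^d$ for which $\|y\|=\inf\{K:|y_k|\leq Kp_k\text{ for all }k\}$ is finite. Define
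\[
\xi^y_k(a,b)=\mathbf{1}[k\text{ permitted}]\,y_k(a)+\mathbf{1}[k=k^*]\sum_{j\text{ not permitted}}y_j(a),
\qquad (Ly)_k(\psi)=\int\xi^y_k\,d\mu_\psi .
\]
Let $\|y\|\leq1$, so that $\sum_j|y_j|\leq1$. By (ii) and (iii),
\[
\left|\int\xi^y_k\,d\alpha_\psi-y_k(\psi)\right|\leq\eta\,p_k(\psi)+\eta\,\mathbf{1}[p_k(\psi)\geq\kappa]\leq\eta(1+\kappa^{-1})p_k(\psi).
\]
By (i) and (ii), $|\int\xi^y_k\,d\beta_\psi|\leq p_k(\psi)/\gamma^2$. Therefore
\[
\|L-I\|\leq\eta(1+\kappa^{-1})+\varepsilon(1+\gamma^{-2}).
\]
Choose $\gamma$ and then $\varepsilon$ to make this at most $1/2$.

Now $y=\sum_{n\geq0}(I-L)^np$ solves $Ly=p$, which is the Born rule. Since $\|y-p\|\leq1$, we have $y_k\geq0$. If the coordinates of a map have constant sum, then the coordinates of its image under $I-L$ sum to zero. So $\sum_ky_k=1$, and the $\xi^y_k$ are response functions.
\end{proof}

\section{Nonexistence on All Other Ontic Spaces}

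We turn to the converse of Theorem \ref{exist}. As in \cite{abcl,bclm}, the Born rule enters through a single fact: \emph{the measures of finitely many antidistinguishable states have no common part}. Indeed, a measure dominated by all of them gives integral zero to each response function of the witnessing basis, and these functions sum to $1$.

We first find antidistinguishable triples and quadruples. We then attach to each ontic state a set of quantum states that avoids them, and show that such a set can contain a nearly orthogonal pair only if its symmetry group is wide. Our main tool is the Bargmann invariant \cite{bargmann},
\[
\Delta(x,y,z)=\bk{x}{y}\bk{y}{z}\bk{z}{x}.
\]
When $\Delta(x,y,z)\notin(-\infty,0]$, we write $c(x,y,z)=\Arg\Delta(x,y,z)\in(-\pi,\pi)$.

\begin{lem}\label{triple}
\begin{enumerate}
\item[(a)] Suppose the inner products of three states $x_1,x_2,x_3$ have moduli $t_1,t_2,t_3$ with
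\begin{equation}\label{cfs}
t_1^2+t_2^2+t_3^2+2t_1t_2t_3<1.
\end{equation}
Then their span has an orthonormal basis $\phi_1,\phi_2,\phi_3$ with $\phi_k\perp x_k$. In particular, they are antidistinguishable.
\item[(b)] If $x_1,x_2,x_3$ are arbitrary vectors in $\mathbb{C}^3$ with $\Delta(x_1,x_2,x_3)\in(-\infty,0]$, then $\mathbb{C}^3$ has an orthonormal basis with $\phi_k\perp x_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the criterion of Caves, Fuchs and Schack \cite{cfs}, usually written as $\sum t_i^2<1$ and $(1-\sum t_i^2)^2>4t_1^2t_2^2t_3^2$.

For (b), let $G$ be the Gram matrix. Up to a unitary, the $x_k$ are the columns of $G^{1/2}$. The columns of $(G+\varepsilon I)^{1/2}$ are independent and have the same $\Delta$. After normalization their Gram determinant is $1-\sum t_i^2-2t_1t_2t_3>0$, so (a) applies. Let $\varepsilon\to0$ and use compactness of $U(3)$.
\end{proof}

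Note that (\ref{cfs}) holds for any two orthogonal states together with a third state outside their span.

\begin{lem}\label{quad}
Let $d\geq4$, and let $x_1,\dots,x_4$ be states such that $c$ is defined on every triple of them. If
\[
c(x_1,x_2,x_3)\neq c(x_1,x_2,x_4)+c(x_2,x_3,x_4)+c(x_3,x_1,x_4),
\]
then the four states are antidistinguishable.
\end{lem}

\begin{proof}
Choose phases so that $v_j=\bk{x_j}{x_4}>0$. Then $c(x_j,x_k,x_4)=\Arg\bk{x_j}{x_k}$. The two sides agree modulo $2\pi$, so the right side has modulus greater than $\pi$. In particular, none of $x_1,x_2,x_3$ equals $x_4$.

Work in a four-dimensional subspace $V$ containing the states. For a unit vector $b\in V\cap x_4^\perp$, the projections of $x_1,x_2,x_3$ onto $V\cap b^\perp$ have inner products
\[
e_{jk}(b)=\bk{x_j}{x_k}-\bk{x_j}{b}\bk{b}{x_k}.
\]
It suffices to find $b$ with $e_{12}e_{23}e_{31}\in(-\infty,0]$. For then Lemma \ref{triple}(b) gives a basis of $V\cap b^\perp$, which we extend by $b$ and a basis of $V^\perp$.

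We may assume that no $e_{jk}$ ever vanishes. The range of $e_{jk}$ is a numerical range, so it is convex by the Toeplitz--Hausdorff theorem. It contains $v_jv_k>0$, attained when $b$ is parallel to $x_j-v_jx_4$. So it avoids $(-\infty,0]$, and
\[
F(b)=\Arg e_{12}(b)+\Arg e_{23}(b)+\Arg e_{31}(b)
\]
is continuous. If $b\perp x_1,x_2,x_4$, the three inner products are unchanged, so $|F(b)|>\pi$. If $b$ is parallel to $x_1-v_1x_4$, then $e_{12},e_{31}>0$, so $|F(b)|<\pi$. Since the sphere is connected, $|F(b)|=\pi$ for some $b$.
\end{proof}

Call a tuple of states \emph{robustly antidistinguishable} if all tuples near it are antidistinguishable. The hypotheses of Lemmas \ref{triple}(a) and \ref{quad} are open conditions, so both give such tuples. Call a closed set $S\subseteq\PP$ \emph{admissible} if every nonempty relatively open subset of $S$ has positive measure, and no triple or quadruple from $S$ is robustly antidistinguishable.

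\begin{lem}\label{posterior}
For every strongly symmetric theory, there are a probability measure $m$ on $\Lambda$ and closed, possibly empty sets $S_\lambda\subseteq\PP$ such that:
\begin{enumerate}
\item[(a)] $S_{U\lambda}=US_\lambda$ for all $U$ and $\lambda$;
\item[(b)] $S_\lambda$ is admissible for $m$-almost every $\lambda$;
\item[(c)] if two states with $|\bk{\psi}{\phi}|=t\in(0,1)$ overlap, then the set of $\lambda$ for which $S_\lambda$ realizes $t$ is not $m$-null.
\end{enumerate}
\end{lem}

\begin{proof}
Strong symmetry makes $\psi\mapsto\mu_\psi$ Borel. Draw $\psi$ uniformly and then $\lambda$ from $\mu_\psi$. Let $m$ be the law of $\lambda$, and $\nu_\lambda$ the conditional law of $\psi$ given $\lambda$. The joint law is $U(d)$-invariant, so $(U^{-1})_*\nu_{U\lambda}$ is another version of the conditional law. Averaging these versions over $U$, we may assume that $\nu_{U\lambda}=U_*\nu_\lambda$ for all $U,\lambda$. Let $S_\lambda$ be the support of the absolutely continuous part of $\nu_\lambda$, and let $f(\lambda,\psi)$ be a jointly Borel density for that part. This gives (a), and also the first condition for admissibility.

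(b) The measure $f(\lambda,\psi)\,m(d\lambda)\,d\psi$ is dominated by the joint law. As $\Lambda$ is standard Borel, it follows that $f(\cdot,\psi)m\leq\mu_\psi$ for almost every $\psi$. Hence $\int\min_if(\lambda,\psi_i)\,m(d\lambda)=0$ for almost every robustly antidistinguishable triple or quadruple $(\psi_i)$. By Fubini's theorem, for almost every $\lambda$ the function $\min_if(\lambda,\psi_i)$ vanishes almost everywhere on the open set of such tuples. Every neighborhood of a point of $S_\lambda$ meets $\{f(\lambda,\cdot)>0\}$ in positive measure. So no tuple from $S_\lambda$ lies in that open set.

(c) Let $Q=\{(x,y):|\bk{x}{y}|=t\}$, with uniform measure $q$. Let $T$ be the Markov kernel sending $x$ to a uniform $y$ with $(x,y)\in Q$. The measure $T^2(x,\cdot)$ is absolutely continuous. To see this, note that it is invariant under the stabilizer of $x$, and that under it $|\bk{x}{z}|$ is distributed as $|t^2+(1-t^2)\omega|$. Here $\omega$ is a coordinate of a random unit vector in $\mathbb{C}^{d-1}$, which has a density on the disc because $d\geq3$.

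Let $\nu^L_\lambda(dx,dy)=\nu_\lambda(dx)T(x,dy)$, and let $\nu^R_\lambda$ be its image under exchanging $x$ and $y$. Suppose $\sigma=\min(\nu^L_\lambda,\nu^R_\lambda)$ is nonzero, with marginals $\sigma_1,\sigma_2$. From $\sigma\leq\nu^L_\lambda$ we get $\sigma\ll\sigma_1(dx)T(x,dy)$, so $\sigma_2\ll\sigma_1T$. Likewise $\sigma_1\ll\sigma_2T$. Thus $\sigma_i\ll\sigma_iT^2$, and each $\sigma_i$ is absolutely continuous. Since $\sigma_i\leq\nu_\lambda$, both marginals are concentrated on $S_\lambda$. So $S_\lambda$ realizes $t$.

If the conclusion of (c) fails, then $\nu^L_\lambda$ and $\nu^R_\lambda$ are therefore mutually singular for almost every $\lambda$. A jointly Borel density of $\nu^L_\lambda$ with respect to $\nu^L_\lambda+\nu^R_\lambda$ gives one Borel subset of $\Lambda\times Q$ separating
\[
m(d\lambda)\,\nu^L_\lambda(dx,dy)=q(dx,dy)\,\mu_x(d\lambda)
\quad\text{from}\quad
m(d\lambda)\,\nu^R_\lambda(dx,dy)=q(dx,dy)\,\mu_y(d\lambda).
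\]
Hence $\mu_x$ and $\mu_y$ are mutually singular for almost every $(x,y)\in Q$. By strong symmetry this holds for every $(x,y)\in Q$.
\end{proof}

The rest of the argument is about admissible sets.

\begin{lem}\label{plane}
Let $S$ be admissible and invariant under a closed group $H\leq U(d)$. Then $S$ contains no orthogonal pair. If $S$ realizes some $t\leq1/50$, then $H$ preserves a plane $E$ whose projector satisfies $\|\Pi_Ez\|^2\geq45/47$ for all $z\in S$.
\end{lem}

\begin{proof}
A nonempty admissible set has positive measure, so it lies in no plane. An orthogonal pair would thus extend to a triple satisfying (\ref{cfs}).

Now let $x,y\in S$ with $|\bk{x}{y}|=t\leq1/50$. The operator $A=|x\rangle\langle x|+|y\rangle\langle y|$ has nonzero eigenvalues $1\pm t$. For $z\in S$, put $t_1=|\bk{x}{z}|$ and $t_2=|\bk{y}{z}|$. Since (\ref{cfs}) fails,
\[
1-t^2\leq t_1^2+t_2^2+2t\,t_1t_2\leq(1+t)(t_1^2+t_2^2).
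\]
So $\langle z|A|z\rangle\geq1-t$ on $S$. The same holds for the average $\bar A=\int_HhAh^\dagger\,dh$.

Let $\ell_1\geq\ell_2\geq\cdots$ be the eigenvalues of $\bar A$. They lie in $[0,1+t]$ and sum to $2$. Taking $z=x$ and $z=y$ gives
\[
2(1-t)\leq\tr(\bar AA)\leq(1+t)(\ell_1+\ell_2).
\]
Hence $\ell_1+\ell_2\geq2-4t$, and so $\ell_3\leq4t<1-5t\leq\ell_2$. The span $E$ of the top two eigenvectors is therefore $H$-invariant. For $z\in S$ and $e=\|\Pi_Ez\|^2$, we have $1-t\leq(1+t)e+4t(1-e)$. This gives $e\geq(1-5t)/(1-3t)\geq45/47$.
\end{proof}

The next proof is modeled on the way rotation numbers are recovered from a bounded cocycle on the circle (see \cite{ghys}).

\begin{lem}\label{rotation}
Let $d\geq4$, and let $S$ be admissible and invariant under a unitary $h$. Let $u,u'$ be unit eigenvectors of $h$ with eigenvalues $\omega,\omega'$. If some $x,y\in S$ satisfy $|\bk{u}{x}|^2>3/5$ and $|\bk{u'}{y}|^2>3/5$, then $\omega=\omega'$.
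\end{lem}

\begin{proof}
By Lemma \ref{plane}, $\Delta$ never vanishes on $S$. For any states $p,q$, the set of $z$ with $\Delta(p,q,z)<0$ is null. Indeed, if $p,q$ are equal or orthogonal then $\Delta\geq0$, and otherwise $\mathrm{Im}\,\Delta$ is a nonzero Hermitian form in $z$. So after perturbing $x,y$ within $S$, we may assume that $c(x,hx,hy)$ and $c(x,hy,y)$ are defined.

Consider the vectors $x_j=\omega^{-j}h^jx$ and $y_j=\omega'^{-j}h^jy$ for $j\geq0$. Choose $o\in S$ so that $\theta(p,q)=c(p,q,o)$ is defined for all $p,q$ in this countable family. The function $\theta$ is antisymmetric and bounded by $\pi$. By Lemma \ref{quad} and admissibility,
\begin{equation}\label{cocycle}
c(p,q,r)=\theta(p,q)+\theta(q,r)+\theta(r,p)
\end{equation}
for all $p,q,r$ in the family for which the left side is defined.

Each $\bk{x_i}{x_j}$ lies within $2/5$ of $|\bk{u}{x}|^2>3/5$. Its argument $\alpha_{ij}$ therefore satisfies $|\alpha_{ij}|<\arcsin(2/3)<\pi/3$. Moreover, $\alpha=\alpha_{j,j+1}$ does not depend on $j$. So $c(x_0,x_j,x_{j+1})=\alpha_{0j}+\alpha-\alpha_{0,j+1}$. Sum this over $j<n$ and compare with (\ref{cocycle}). Both expressions telescope. Doing the same for $y$, with $\alpha'=\Arg\bk{y_0}{y_1}$, we find
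\begin{equation}\label{sums}
\sum_{j<n}\theta(x_j,x_{j+1})=n\alpha+O(1),\qquad\sum_{j<n}\theta(y_j,y_{j+1})=n\alpha'+O(1).
\end{equation}

By unitary invariance, $K=c(x_j,x_{j+1},y_{j+1})+c(x_j,y_{j+1},y_j)$ does not depend on $j$. By (\ref{cocycle}),
\[
K=\theta(x_j,x_{j+1})-\theta(y_j,y_{j+1})+\theta(x_{j+1},y_{j+1})-\theta(x_j,y_j).
\]
Summing over $j<n$ and using (\ref{sums}) gives $K=\alpha-\alpha'$. On the other hand, $e^{iK}$ is the phase of $\bk{x_0}{x_1}\bk{x_1}{y_1}\bk{y_1}{y_0}\bk{y_0}{x_0}$. Since $\bk{x_1}{y_1}=(\omega/\omega')\bk{x_0}{y_0}$, this phase is $e^{i(\alpha-\alpha')}\omega/\omega'$. Hence $\omega=\omega'$.
\end{proof}

\begin{lem}\label{wide}
If an admissible set $S$ realizes some $t\leq1/50$, then every closed group $H\leq U(d)$ preserving $S$ is wide.
\end{lem}

\begin{proof}
Let $x,y\in S$ realize $t$. Let $E$ be the plane from Lemma \ref{plane}, and $\Gamma$ the group that $H$ induces on its Bloch sphere. Suppose $H$ is not wide. We use the fact that the infinite closed subgroups of $SO(3)$ are, up to conjugacy, $SO(2)$, $O(2)$ and $SO(3)$.

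\emph{Case $d\geq4$.} Since (W1) fails, $\Gamma$ contains a dihedral group of order at least $4$. Take its principal axis and two perpendicular half-turn axes that meet each other at an angle between $60^\circ$ and $90^\circ$. The squared components of any unit vector along these three axes sum to at least $1/2$. So the Bloch vector of $\Pi_Ex$ has a component of size at least $1/\sqrt6>2/5$ along one of them.

Let $h\in H$ induce a nontrivial rotation about that axis. It has orthonormal eigenvectors $u,u'\in E$ with distinct eigenvalues, and we may label them so that
\[
|\bk{u}{x}|^2\geq\tfrac7{10}\cdot\tfrac{45}{47}>0.67.
\]
Since $|\bk{u}{x}|^2+|\bk{u}{y}|^2\leq1+t$, we have $|\bk{u}{y}|^2<0.35$. Thus $|\bk{u'}{y}|^2>45/47-0.35>3/5$, contradicting Lemma \ref{rotation}.

\emph{Case $d=3$.} Since (W1) and (W2) fail, $\Gamma$ contains the half-turns about all axes perpendicular to some direction. Pick $z\in S$ outside $E$, and put $s=1-\|\Pi_Ez\|^2\in(0,1/2)$. One of these half-turns reverses the Bloch vector of $\Pi_Ez$. Let $g\in H$ induce it. Lifts of two perpendicular half-turns anticommute on $E$, so their group commutator $k\in H$ is $-1$ on $E$ and $1$ on the line $E^\perp$. The states $z,gz,kgz$ lie in $S$, and their inner products have moduli $s,s,1-2s$. But
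\[
2s^2+(1-2s)^2+2s^2(1-2s)=1-4s(1-s)^2<1,
\]
so they satisfy (\ref{cfs}), contradicting admissibility.
\end{proof}

\begin{thm}\label{nogo}
If $\Lambda$ has only finitely many wide orbits, then it carries no strongly symmetric, maximally nontrivial theory. If it has none, then in every strongly symmetric theory on $\Lambda$, states with $|\bk{\psi}{\phi}|\leq1/50$ do not overlap.
\end{thm}

\begin{proof}
Take $m$ and $S_\lambda$ from Lemma \ref{posterior}. The set $S_\lambda$ is invariant under the stabilizer of $\lambda$. By Lemma \ref{wide}, for almost every $\lambda$ outside the wide orbits, $S_\lambda$ realizes no $t\leq1/50$. The second claim now follows from Lemma \ref{posterior}(c), since orthogonal states never overlap.

On a wide orbit of positive $m$-measure, the sets $S_\lambda$ are unitary images of one admissible set. That set is compact and has no orthogonal pair, so it realizes no sufficiently small $t$. With finitely many wide orbits, there is therefore a $t\in(0,1)$ that almost no $S_\lambda$ realizes. States with that inner product do not overlap.
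\end{proof}

\begin{cor}\label{class}
A strongly symmetric, maximally nontrivial theory exists on $\Lambda$ if and only if $\Lambda$ has infinitely many wide orbits. In particular:
\begin{enumerate}
\item[(a)] One exists on $\PP\times\PP$, on the set of density matrices, and on $U(d)$ with the conjugation action.
\item[(b)] None exists on a finite union of homogeneous spaces, on $\mathbb{C}^d$, or on $\PP\times X$ when $U(d)$ acts trivially on $X$.
\item[(c)] Every such theory has orbits of dimension at least $4d-6$, and $\FF\times\mathbb{N}$ attains this bound.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorems \ref{exist} and \ref{nogo}. In (a), pairs of distinct states and matrices with simple spectrum give infinitely many wide orbits. In the last two examples of (b), every stabilizer contains a copy of $U(d-1)$ and so is not wide. For (c), an orbit of type (W1) maps onto $\FF$. In type (W2) the stabilizer has dimension at most $2$, so the orbit has dimension at least $7$.
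\end{proof}

\subsection{Merely Symmetric Theories on $\mathbb{CP}^{d-1}\times X$}

Let $U(d)$ act on $\PP\times X$ through the first factor. Corollary \ref{class} excludes strong symmetry for every $X$. For mere symmetry the size of $X$ matters. The case $|X|=1$ is ABCL's main no-go theorem. Like them, we assume no regularity of the map $\psi\mapsto\mu_\psi$.

Consider a symmetric theory with $X=\{1,\dots,N\}$. On the $j$th copy of $\PP$, the measure $\mu_\psi$ is a mixture of uniform measures on spheres about $\psi$. Let $R_j(\psi)\subseteq[0,\pi/2]$ be the support of the absolutely continuous part of the distribution of radii. It has no isolated points. Put $r_j(\psi)=\max R_j(\psi)$, or $-\infty$ if the support is empty.

Call points $(z_i,\rho_i)$ of $\PP\times(0,\pi/2)$ \emph{transversal} if the spheres of radius $\rho_i$ about $z_i$ have a common point at which their normals are linearly independent. By the implicit function theorem, this is an open condition. The next lemma adapts Lemmas 3 and 4 of \cite{abcl}.

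\begin{lem}\label{radii}
\begin{enumerate}
\item[(a)] If distinct non-orthogonal states $\psi,\phi$ overlap, then $r_j(\psi)+r_j(\phi)\geq\dist(\psi,\phi)$ for some $j$.
\item[(b)] If the points $(z_i,\rho_i)$ are transversal and $\rho_i\in R_j(z_i)$ for all $i$, then the $z_i$ are not antidistinguishable.
\item[(c)] If $a\perp b$, then $r_j(a)+r_j(b)\leq\pi/2$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $\lambda$ uniform on a sphere of positive radius about $\psi$, the law of $\dist(\phi,\lambda)$ is absolutely continuous, by the computation used for $T^2$ above. The point $\psi$ itself is $\mu_\phi$-null in each copy. The same holds with $\psi,\phi$ exchanged. So under $\min(\mu_\psi,\mu_\phi)$ both distances have absolutely continuous laws. On copy $j$ they lie almost surely in $R_j(\psi)$ and $R_j(\phi)$. Apply the triangle inequality.

(b) On copy $j$, each $\mu_{z_i}$ dominates a density $f_i(\dist(z_i,\lambda))$, where $\{f_i>0\}$ has positive measure in every neighborhood of $\rho_i$. Near the common point, the distances form part of a coordinate system. So all the densities are positive on a common set of positive measure.

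(c) Otherwise choose $\rho\in R_j(a)$ and $\rho'\in R_j(b)$, both below $\pi/2$, with $\rho+\rho'>\pi/2$. Since $\cos^2\rho+\cos^2\rho'<1$ and $d\geq3$, the two spheres meet at a point outside the span of $a,b$. No geodesic contains that point together with $a$ and $b$, so the normals are independent. This contradicts (b).
\end{proof}

\begin{thm}\label{weak}
The space $\PP\times X$ carries a symmetric, maximally nontrivial theory if and only if $X$ is infinite.
\end{thm}

\begin{proof}
Suppose first that $X$ is infinite, and choose copies $\Lambda_0,\Lambda_1,\dots$ of $\PP$. A non-orthogonal pair is not antidistinguishable, so Lemma \ref{margin} gives it a neighborhood. Countably many such neighborhoods $S_n$, with constants $\gamma_n$, suffice for every non-orthogonal pair to lie in one of them. Let $\mu^0_\psi$ be the point mass at $\psi$. For $n\geq1$, let $\mu^n_\psi$ be uniform on $\Lambda_n$ if $\psi\in S_n$, and zero otherwise. On $\Lambda_n$, respond with the outcome supplied by Lemma \ref{margin}. Lemma \ref{mix} now gives the theory.

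Suppose next that such a theory exists with $X=\{1,\dots,N\}$.

\emph{Step 1: reducing to a Borel radius function.} Put $r=(r_1,\dots,r_N)$. Call $b$ exceptional if $(b,r(b))$ has a neighborhood $O$ in $\PP\times[-\infty,\pi/2]^N$ for which $\{\phi:(\phi,r(\phi))\in O\}$ is null. By second countability, the exceptional states form a null set.

Let $b$ be non-exceptional and $a\perp b$. There are states $\phi_n\to b$, not orthogonal to $a$, with $r(\phi_n)\to r(b)$. Parts (a) and (c) of Lemma \ref{radii} then give $r_j(a)+r_j(b)=\pi/2$ for some $j$. Both radii are positive.

For $\delta>0$, let $Z$ be the closure of $\{(\psi,r_j(\psi)):\delta\leq r_j(\psi)\leq\pi/2-\delta\}$. Put $u(\psi)=\max\{\rho:(\psi,\rho)\in Z\}$, or $-\infty$ if there is no such $\rho$. This function is upper semicontinuous. By countable subadditivity, we can fix $j$ and $\delta$ so that
\begin{equation}\label{big}
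u(a)+u(b)\geq\pi/2\quad\text{on a subset of $\FF$ of positive measure.}
\end{equation}
Both (\ref{cfs}) and transversality are open conditions. So by Lemma \ref{radii}(b), we reach a contradiction once we find three transversal points of $Z$ whose states satisfy (\ref{cfs}).

\emph{Step 2: strict inequality.} Suppose (\ref{big}) is strict on a set of positive measure. Fix $b$ for which it is strict for a positive-measure set of $a\in b^\perp$. For these $a$, define $\alpha(a)\in(0,\pi/2)$ by
\[
\cos u(a)=\sin u(b)\cos\alpha(a).
\]
Pass to a subset of positive measure and diameter less than some $\varepsilon$, on which $\varepsilon\leq\alpha\leq\pi/2-\varepsilon$. The states in $b^\perp$ form a manifold of dimension at least $2$. So for small $s$, our subset contains $\Omega(s^{-2})$ points at mutual distances at least $s$. Two of them, $a$ and $a'$, have $|\alpha(a)-\alpha(a')|=O(s^2)$. With $D=\dist(a,a')$ we obtain
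\[
|\alpha(a)-\alpha(a')|<D<\alpha(a)+\alpha(a')<\pi-D.
\]
Thus, among the states in the span of $a,a'$, the circles of radii $\alpha(a),\alpha(a')$ about $a,a'$ cross transversally at some $w$.

The state $\lambda=b\cos u(b)+w\sin u(b)$ is at distances $u(a),u(a'),u(b)$ from $a,a',b$. Moving $w$ changes the first two distances independently and fixes the third, whose gradient is nonzero. So the three points of $Z$ are transversal. The states $a,b,a'$ satisfy (\ref{cfs}), a contradiction.

\emph{Step 3: equality.} Otherwise, equality holds in (\ref{big}) on a set $\Phi$ of positive measure. Draw $b$ uniformly, and then $a,a'$ independently and uniformly from $b^\perp$. The law of $(a,a')$ is absolutely continuous on $\PP\times\PP$, since it is invariant and $\dist(a,a')$ has a density. So almost surely, $u(a)=u(a')$ only if this value is an atom of the distribution of $u$.

Let $\Phi'\subseteq\Phi$ consist of the pairs for which $u(a)$ is not an atom. Then $(a,b)$ and $(a',b)$ almost never both lie in $\Phi'$, so $\Phi'$ is null by Cauchy--Schwarz. There are only countably many atoms. Hence for some $\rho\in(0,\pi/2)$, the sets $A=\{u=\rho\}$ and $B=\{u=\pi/2-\rho\}$ are such that $(A\times B)\cap\FF$ has positive measure in $\FF$.

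For $\lambda\in\PP$, restrict the uniform measure on the sphere of radius $\rho$ about $\lambda$ to $A$, and let $A_\lambda$ be its support. Define $B_\lambda$ in the same way with radius $\pi/2-\rho$. Draw $(a,b)\in\FF$ and a phase $s$ uniformly, and put $\lambda=a\cos\rho+e^{is}b\sin\rho$. Given $\lambda$, each of $a,b$ is uniform on its sphere. So with positive probability, $a\in A_\lambda$ and $b\in B_\lambda$.

Fix such $a,b,\lambda$. Since $A_\lambda$ has positive measure in its sphere, it contains a state $a'$ outside the span of $a,b$. The triple $a,b,a'$ satisfies (\ref{cfs}), and hence so does a positive-measure set of triples from $A\times B\times A$ on the three spheres about $\lambda$. For almost all of these, the three directions from $\lambda$ are linearly independent. This gives three transversal points of $Z$, and the final contradiction.
\end{proof}

\section{Conclusions and Open Problems}

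We have determined exactly which ontic spaces allow strong symmetry together with maximal nontriviality. ABCL's two examples fail for different reasons. The space $\PP$ has the wrong kind of orbit, and no invariant extra variable can repair this. The space $U(d)$ has the right kind, but only one of them, and it misses maximal nontriviality by an arbitrarily small margin. The qutrit is special because a basis of $\mathbb{C}^3$ has too few outcomes for Lemma \ref{quad}. All our impossibility proofs use only the outcomes that quantum mechanics says have probability zero.

Several questions remain.
\begin{itemize}
\item Is there a merely symmetric, maximally nontrivial theory on $U(d)$ with left multiplication? This part of ABCL's question is not settled here.
\item What is the best constant in place of $1/50$ in Theorem \ref{nogo}? It is at most $1/3$. Indeed, a closed ball of radius below $\arcsin(1/\sqrt3)$ in $\mathbb{CP}^2$ is not antidistinguishable, and can replace a core in the proof of Theorem \ref{exist} on two copies of $\mathbb{CP}^2$.
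\item Does Theorem \ref{single} hold on a single orbit of type (W2) when $\Gamma$ is not cyclic?
\end{itemize}

\end{document}
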